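\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\k{\mathbf{k}}
\def\one{\mathbf{1}}
\def\odd{\bar{\mathbf{1}}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\u{\mathfrak{u}}
\def\l{\mathfrak{l}}
\def\a{\mathfrak{a}}
\def\d{\mathfrak{d}}
\def\t{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\Ver{\mathrm{Ver}}
\def\Cl{\mathrm{Cl}}
\def\op{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\iEnd}{\underline{End}}

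\begin{document}

\title{Simple algebraic groups of large rank in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in terms of their Lie algebras, the almost simple affine group schemes of finite type in the Verlinde category $\Ver_p$, $p\ge 5$, whose underlying ordinary group is reductive and has a simple factor of large rank. They form four series: linear, orthogonal, periplectic and queer. More generally, whenever the underlying ordinary group is reductive, each of its large simple factors determines a simple subquotient of the Lie algebra, and this subquotient belongs to one of the four series. The main new tool is a zero-sum theorem for tensor products in $\Ver_p$.
\end{abstract}

\maketitle

\section{\Large{\textbf{Introduction}}}

Let $\k$ be an algebraically closed field of characteristic $p\ge 5$, and let $\Ver_p$ be the Verlinde category over $\k$. By work of Ostrik \cite{O} and of Coulembier, Etingof and Ostrik \cite{CEO1}, every Frobenius exact symmetric tensor category of moderate growth over $\k$ has a fiber functor to $\Ver_p$. Affine group schemes in $\Ver_p$ therefore play the role that supergroups play in characteristic zero. Their study rests on the following theorem of Venkatesh (\cite{V1}, see also \cite{Ma}).

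\begin{theorem}\label{HC}
Sending $G$ to its underlying ordinary group $G_0$ together with its Lie algebra $\g$ is an equivalence from affine group schemes of finite type in $\Ver_p$ to Harish-Chandra pairs in $\Ver_p$.
\end{theorem}

The next question is the one that Killing and Cartan answered for Lie algebras, and Kac for Lie superalgebras: which are the simple objects of this theory? We answer it for groups in which $G_0$ is reductive and has a large simple factor.

Following the terminology for supergroups \cite{Se}, call $G$ \emph{quasi-reductive} if it is of finite type and the identity component of $G_0$ is a reductive algebraic group. For a Lie algebra $\g$, let $\overline{\g}$ be the quotient of $[\g,\g]$ by its center. Call $G$ \emph{almost simple} if $\overline{\g}$ is simple, where $\g=\Lie(G)$. Let $\odd$ be the odd line in $\Ver_p$, and let $\Cl=\one\oplus\odd$ be the Clifford algebra on one odd generator. The \emph{classical} Lie algebras in $\Ver_p$ are:

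\begin{enumerate}
\item[1.] $\gl(X)$, for an object $X\in \Ver_p$;
\item[2.] $\mathfrak{o}(X)$, the Lie algebra of a nondegenerate symmetric form $X\otimes X\to\one$;
\item[3.] $\mathfrak{pe}(X)$, the Lie algebra of a nondegenerate symmetric form $X\otimes X\to\odd$;
\item[4.] $\mathfrak{q}(X)$, the algebra $X\otimes X^*\otimes \Cl$ with the commutator bracket.
\end{enumerate}

The second series includes the symplectic and orthosymplectic algebras.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $p\ge5$.
\begin{enumerate}
\item[1.] Let $G$ be an almost simple quasi-reductive group in $\Ver_p$ with Lie algebra $\g$. If $G_0$ has a simple factor of rank at least $Cp^9$, then $\overline{\g}\cong\overline{\u}$ for a classical Lie algebra $\u$.
\item[2.] Conversely, every classical Lie algebra is the Lie algebra of a quasi-reductive group $G$ in $\Ver_p$, and this group is almost simple if $G_0$ has a simple factor of rank at least $5$.
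\end{enumerate}
\end{theorem}

The first part is a special case of a statement about all quasi-reductive groups. Let $H$ be a simple factor of $G_0$. We will see that the ideal of $\g$ generated by the root vectors of $H$ has a unique maximal ideal. The quotient is a simple Lie algebra $\s_H$, which we call the \emph{component of $\g$ at $H$}.

\begin{theorem}\label{components}
Let $G$ be a quasi-reductive group in $\Ver_p$ and $H$ a simple factor of $G_0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $H$ has rank at least $Cp^9$;
\item[(b)] $H$ has rank at least $C$, and $\s_H$ has a nondegenerate invariant form $\s_H\otimes\s_H\to\one$.
\end{enumerate}
Then $\s_H\cong\overline{\u}$ for a classical Lie algebra $\u$.
\end{theorem}

The bound in (b) does not depend on $p$. In neither case do we assume anything about the length of $\g$, the simple objects occurring in it, or the action of $G_0$ on it.

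In a Lie superalgebra the bracket of two odd elements is even. This is what lets the even part control the whole algebra in Kac's classification \cite{K}. In $\Ver_p$ the bracket of two nontrivial objects need not have any trivial summand, and there are simple Lie algebras with no trivial summand at all. Our substitute is the following theorem.

\begin{theorem}[Zero-sum theorem]\label{zerosum}
Put $\kappa=\binom{p-1}{3}+p$. Let $Y_1,\dots,Y_m$ be simple objects of $\Ver_p$, with $m\ge\kappa$. Then $Y_1\otimes\dots\otimes Y_m$ is the sum of its subobjects of the form
$$U\otimes\bigotimes_{i\notin I}Y_i,\qquad\text{where } \emptyset\neq I\subseteq\{1,\dots,m\},\quad U\subseteq\bigotimes_{i\in I}Y_i,\quad U\cong\one .$$
\end{theorem}

It implies that a simple subobject of $\s_H$ that is a weight vector reaches the ordinary part, and then all of $\s_H$, after a bounded number of brackets. We compare an extremal weight with a random Weyl conjugate to deduce that the weights of $\s_H$, taken modulo $p$, lie in a root system of type $BC$. This allows us to build the defining representation.

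Some hypotheses are needed. The Lie superalgebras of Cartan type $W(0|n)$ show that reductivity cannot be dropped. In small rank there are the exceptional Lie algebras and superalgebras, as well as the further examples in \cite{CEO2,Ne}. We prove nothing about groups all of whose simple factors are small, and we have not tried to make $C$ small.

The representations of $GL(X)$ were studied in \cite{V2}. Earlier work on the classification of simple Lie algebras in $\Ver_p$ has followed other lines. The linearly reductive ones are studied in \cite{CEO2,EH}, and contragredient ones in \cite{ACEOPS}. Newton \cite{Ne} classifies the simple based Lie algebras of length at most $3$, and asks whether every simple based Lie algebra comes from a simple Lie superalgebra. Theorem \ref{main} is evidence for this in unbounded length, since each of the four series is obtained by semisimplifying the Lie superalgebras of the same name.

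Several of our methods have classical ancestors. The use of a zero-sum principle to control commutators goes back to the work of Kreknin and Kostrikin on graded Lie rings \cite{KK}. Lemma \ref{symgroup} is an elementary piece of the theory of completely splittable representations \cite{Kl}. Section 6 is a version, for simple algebras in $\Ver_p$, of the recognition theorems for root-graded Lie algebras \cite{BM,BZ,ABG}, and its simplicity argument is in the spirit of Herstein \cite{He}.

Section 2 collects background and lists the simple algebras with involution in $\Ver_p$. Section 3 proves the zero-sum theorem. Section 4 constructs the components and shows that they are generated in boundedly many steps. Section 5 determines their weights, Section 6 identifies the simple Lie algebras with these weights, and Section 7 assembles the proofs of Theorems \ref{main} and \ref{components}.

\section{\Large{\textbf{Technical Background}}}

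\subsection{Notation and Conventions}

\begin{enumerate}
\item[1.] All objects have finite length. We write $X_0$ for the $\one$-isotypic part of $X$ and regard it as a vector space. Weight spaces are written with superscripts.
\item[2.] For subobjects $A,B$ of an algebra or Lie algebra, $AB$ and $[A,B]$ are the images of $A\otimes B$. A multilinear formula written with elements stands for the corresponding identity of morphisms, with braidings inserted.
\item[3.] Of the axioms of a Lie algebra we use only antisymmetry and the Jacobi identity. A simple Lie algebra is nonabelian by definition.
\item[4.] For a group $G$ with Lie algebra $\g$, we use the following structure from \cite{V1}: $G_0$ acts on $\g$ by automorphisms, $\g_0=\Lie(G_0)$, and the differential of the action is the adjoint action of $\g_0$.
\end{enumerate}

\subsection{The Verlinde category}

The simple objects of $\Ver_p$ are the images $L_1=\one,L_2,\dots,L_{p-1}=\odd$ of the Jordan blocks of size less than $p$. We have $L_2\otimes L_a\cong L_{a-1}\oplus L_{a+1}$, where $L_0=L_p=0$, and $L_2$ has Frobenius--Perron dimension $2\cos(\pi/p)$. The invertible objects are $\one$ and $\odd$. The braiding on $\odd$ is $-1$, and $\odd\otimes L_a\cong L_{p-a}$. The $L_a$ with $a$ odd span a tensor subcategory $\Ver_p^+$. See \cite{O,V1} for these facts.

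A unipotent matrix has determinant $1$, so $\wedge^aL_a\cong\one$. Since $L_a\cong\odd\otimes L_{p-a}$, it follows that
\begin{equation}\label{top}
\wedge^aL_a\ \text{ and }\ S^{p-a}L_a\ \text{ are invertible.}
\end{equation}

\subsection{Simple algebras with involution}

We use the following theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}. For an algebra in a finite tensor category, the following are equivalent: it has no nonzero nilpotent ideal; it is a finite product of simple algebras; its category of modules is an exact module category. An exact module category over $\Ver_p$ is semisimple. The next statement is known to experts. We include a proof, which is the graph argument of \cite{EO}.

\begin{proposition}\label{simplealg}
A simple algebra $A$ in $\Ver_p$ is isomorphic to $\iEnd(X)=X\otimes X^*$ with $X\in\Ver_p$, or to $\iEnd(X)\otimes\Cl$ with $X\in\Ver_p^+$.
\end{proposition}

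\begin{proof}
The right $A$-modules form an indecomposable semisimple module category. The matrix by which $L_2$ acts on its simple objects is the adjacency matrix of a connected graph of norm $2\cos(\pi/p)$. Connected graphs of norm less than $2$ are of type $A$, $D$, $E$ or $T$ (a path with a loop at one end), and their norm is $2\cos(\pi/h)$, where $h$ is the Coxeter number. Since $p$ is odd, our graph is $A_{p-1}$ or $T_{(p-1)/2}$.

Number the vertices along the path, starting with an end $N$ that has no loop. By the rule for $L_2\otimes L_a$, the module $L_a\otimes N$ is vertex number $a$ in the first case and vertex number $\min(a,p-a)$ in the second. So the internal endomorphism algebra $D$ of $N$ is $\one$ in the first case and $\one\oplus\odd$ in the second. It is a simple algebra, so in the second case $D\cong\Cl$. The regular module is isomorphic to $X\otimes N$ for some $X$, which in the second case can be taken in $\Ver_p^+$. Its internal endomorphism algebra is $A\cong\iEnd(X)\otimes D$.
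\end{proof}

\begin{definition}
An \emph{involution} of an algebra $B$ is an isomorphism $\tau:B\to B^{\op}$ with $\tau^2=1$. We call $B\ne0$ \emph{$\tau$-simple} if $0$ and $B$ are its only $\tau$-stable ideals. We write $\u(B,\tau)$ for the kernel of $1+\tau$, which is a Lie algebra under the commutator.
\end{definition}

\begin{proposition}\label{involutions}
The Lie algebras $\u(B,\tau)$ with $B$ $\tau$-simple are exactly the classical Lie algebras (with $X\neq 0$).
\end{proposition}

\begin{proof}
If $B$ is $\tau$-simple but not simple, and $\m$ is a maximal ideal, then $B\cong B/\m\times B/\tau(\m)$. So $\u(B,\tau)\cong B/\m$ is $\gl(X)$ or $\mathfrak q(X)$.

Suppose that $B=\iEnd(X)\otimes\Cl$ with $X\in\Ver_p^+$. The subalgebra $\iEnd(X)$ is the largest subobject of $B$ lying in $\Ver_p^+$, so $\tau$ preserves it and its centralizer $\Cl$. On $\odd\subseteq\Cl$ the map $\tau$ is $\pm1$. Since the braiding on $\odd$ is $-1$, the product $\odd\otimes\odd\to\one$ must equal its own negative. So this case does not occur.

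Suppose that $B=\iEnd(X)$. Then $\tau$ makes $X^*$ a left $B$-module. Every left $B$-module has the form $X\otimes Y$, and comparing Frobenius--Perron dimensions gives $X^*\cong X\otimes Y$ with $Y$ invertible. So $\tau$ is the adjoint with respect to a nondegenerate form $X\otimes X\to Y^*$, unique up to a scalar. As $\tau^2=1$, this form is symmetric or antisymmetric. Replacing $X$ by $X\otimes\odd$ interchanges the two possibilities. Hence $\u(B,\tau)$ is $\mathfrak o(X)$ or $\mathfrak{pe}(X)$. All four series clearly arise.
\end{proof}

We will also use the following observation several times.

\begin{lemma}\label{toral}
Let $\g$ be a Lie algebra and let $c\in\g_0$ be such that $\ad c$ is diagonalizable. Then $N=[c,\g]$ satisfies $N=[c,N]$, and $N+[N,N]$ is an ideal of $\g$. If $\g$ is simple and $c\ne0$, then $\g=N+[N,N]$.
\end{lemma}

\begin{proof}
We have $\g=\g^c\oplus N$, where $\g^c$ is the kernel of $\ad c$ and $N$ is the sum of the other eigenspaces. Since $[\g^c,N]\subseteq N$, we get $[N,\g]\subseteq N+[N,N]$, and $\g^c$ preserves both $N$ and $[N,N]$. The claims follow.
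\end{proof}

\section{\Large{\textbf{The zero-sum theorem}}}

\begin{lemma}\label{symgroup}
Let $u,v\ge2$ with $u+v=p$, and let $m=(u-1)(v-1)+1$. The symmetrizer $E$ of $S_u$ and the antisymmetrizer $E'$ of $S_v$ generate the unit ideal of $\k S_m$.
\end{lemma}

\begin{proof}
Call a simple $\k S_r$-module \emph{narrow} if it is killed by $E$ when $r\ge u$ and by $E'$ when $r\ge v$. We claim that a narrow module is a Specht module $S^\lambda$, where $\lambda$ has fewer than $u$ columns and fewer than $v$ rows. No partition of $m$ has this shape. So the claim shows that no maximal ideal of $\k S_m$ contains both $E$ and $E'$, as required.

We argue by induction on $r$, the case $r=0$ being trivial. Let $D$ be narrow. A simple $\k S_{r-1}$-submodule of $D$ is narrow, so it is some $S^\mu$ as in the claim, and $D$ is a quotient of the module induced from $S^\mu$. By the branching theorem, this induced module is filtered by the $S^\lambda$ with $\lambda$ obtained from $\mu$ by adding a box. All hook lengths of such a $\lambda$ are at most $u+v-2<p$, so $S^\lambda$ is simple (see \cite{JK} for both facts). Hence $D\cong S^\lambda$ for one of these $\lambda$.

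If $\lambda$ had $u$ columns, the idempotent $E/u!$ would act nontrivially on $S^\lambda$ in characteristic zero, and hence also modulo $p$. The same argument with $E'$ shows that $\lambda$ does not have $v$ rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zerosum}]
Put $m_a=(a-1)(p-a-1)+1$. We first claim that $L_a^{\otimes m_a}$ is a sum of subobjects of the form $U\otimes(\text{remaining factors})$, where $U$ is an invertible subobject of the product of a nonempty set of fewer than $p$ factors. For $a=1$ and $a=p-1$ this is trivial. Otherwise apply Lemma \ref{symgroup} with $u=p-a$ and $v=a$. It shows that $L_a^{\otimes m_a}$ is the sum of the $S_{m_a}$-translates of the images of $E$ and $E'$, and \eqref{top} gives the claim.

We have $\sum_{a=1}^{p-1}(m_a-1)=\binom{p-1}{3}$. So among any $\binom{p-1}{3}+1$ simple objects, some $L_a$ occurs at least $m_a$ times, and the claim applies to their product. Since $m\ge\binom{p-1}{3}+p$, we can apply it to $Y_1\otimes\dots\otimes Y_m$, and then once more to the remaining factors in each resulting subobject. Thus the product is a sum of subobjects $U_1\otimes U_2\otimes(\text{remaining factors})$, where $U_1,U_2$ are invertible and lie in disjoint nonempty sets of factors. One of $U_1$, $U_2$ and $U_1\otimes U_2$ is isomorphic to $\one$.
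\end{proof}

For a subobject $Z$ of a Lie algebra $\s$, define
$$M_0(Z)=Z,\qquad M_j(Z)=M_{j-1}(Z)+[\s,M_{j-1}(Z)].$$
The union of these subobjects is the ideal generated by $Z$.

\begin{corollary}\label{first}
Every simple object that occurs in the ideal generated by $Z$ already occurs in $M_{\kappa-1}(Z)$.
\end{corollary}

\begin{proof}
Write $M_j=M_j(Z)$ and $M_{-1}=0$. The quotient $M_j/M_{j-1}$ is the sum of the images of the iterated brackets $Y_1\otimes\dots\otimes Y_j\otimes Z\to M_j/M_{j-1}$, where the $Y_i$ are simple subobjects of $\s$. By the Jacobi identity, these maps are unchanged when the $Y_i$ are permuted using the braiding.

Let $j\ge\kappa$. By Theorem \ref{zerosum}, $M_j/M_{j-1}$ is a sum of images of objects $U\otimes\bigotimes_{i\notin I}Y_i\otimes Z$ with $U\cong\one$ and $I\neq\emptyset$. Bracket with the $Y_i$, $i\notin I$, first. This shows that each of these images is a subquotient of $U\otimes M_{j-|I|}\cong M_{j-|I|}$. So every simple object occurring in $M_j/M_{j-1}$ occurs in $M_{j-1}$.
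\end{proof}

\section{\Large{\textbf{Components of a quasi-reductive group}}}

In this section $G$ is quasi-reductive, with Lie algebra $\g$. Only the identity component of $G_0$ will be used, so we assume that $G_0$ is connected. Fix a maximal torus $T$ of $G_0$ and a simple factor $H$. Choose root vectors $e_\beta\in\g_0$ such that $h_\beta=[e_\beta,e_{-\beta}]$ is the coroot of $\beta$. Let $\a$ be the ideal of $\g$ generated by the root vectors of $H$.

\subsection{Construction of the components}

\begin{proposition}\label{component}
The Lie algebra $\a$ has a unique maximal ideal $\m$. The quotient $\s_H=\a/\m$ is simple, $G_0$ acts on it, and the root vectors of $H$ have nonzero images in it. If $G$ is almost simple, then $\s_H\cong\overline{\g}$.
\end{proposition}

\begin{proof}
An ideal of $\a$ or of $\g$ that contains a root vector $e_\beta$ of $H$ contains $h_\beta$. Since $p\ge5$, it then contains $e_\gamma$ for each root $\gamma$ of $H$ not orthogonal to $\beta$. Hence it contains all the root vectors of $H$.

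Let $\alpha$ be a long root of $H$, and let $I$ be an ideal of $\a$. Suppose that some $x\in I_0$ has a nonzero coefficient at $e_\alpha$. Then $(\ad e_{-\alpha})^2x$ is a nonzero multiple of $e_{-\alpha}$, so $h_\alpha\in I$. Put $N=[h_\alpha,\g]\subseteq\a$. By Lemma \ref{toral}, $I$ contains $N=[h_\alpha,N]$, and hence contains $N+[N,N]$. The latter is an ideal of $\g$ containing $e_\alpha$. So $I=\a$.

Thus the coefficient at $e_\alpha$ vanishes on $I_0$ for every proper ideal $I$ of $\a$. It follows that the sum $\m$ of all proper ideals is proper and contains no root vector of $H$. The quotient is nonabelian because $[h_\alpha,e_\alpha]=2e_\alpha$.

The ideal $\a$ is generated by $[\Lie H,\Lie H]$, so $\a$ and $\m$ are stable under $G_0(\k)$. They are therefore stable under the smooth group $G_0$. Finally, $\a\subseteq[\g,\g]$, and the image of $\a$ in $\overline{\g}$ is a nonzero ideal. If $\overline{\g}$ is simple, it is thus a simple quotient of $\a$.
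\end{proof}

From now on write $\s=\s_H$, and use the same letters for elements of $\a_0$ and their images in $\s_0$. The space $\s_0$ is the direct sum of its $T$-weight zero part $\t$ and of one-dimensional weight spaces, each spanned by some $e_\beta$. The space $\t$ is a subquotient of $\Lie(T)$, so each of its elements acts by a scalar on each $T$-weight space of $\s$. If $e_\beta\in\a$, then $e_{-\beta},h_\beta\in\a$. If moreover $e_\beta\ne0$ in $\s$, then $h_\beta\ne0$ in $\s$.

\subsection{Bounded generation}

Call a simple subobject of $\s$ \emph{homogeneous} if it lies in a $T$-weight space. Put
$$d=\begin{cases}6&\text{if $\s$ has a nondegenerate invariant form,}\\ \kappa+3&\text{otherwise.}\end{cases}$$
In both cases $d\le p^3$.

\begin{proposition}\label{words}
Let $Z\subseteq\s$ be a homogeneous simple subobject and let $\alpha$ be a root of $H$. There are homogeneous simple subobjects $Y_1,\dots,Y_j\subseteq \s$ with $j\le d$ such that
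$$h_\alpha\in[Y_1,[Y_2,\dots,[Y_j,Z]\dots]].$$
\end{proposition}

\begin{proof}
Write $M_i=M_i(Z)$. We first show that $(M_{d-4})_0\ne0$. If $\s$ has no nondegenerate invariant form, this follows from Corollary \ref{first}, because $\s$ is simple and $\s_0\ne0$.

Suppose that $\s$ has such a form. The subobject $[\t,\s]$ generates $\s$ by Lemma \ref{toral}, and $Z$ is not central. So $M_1$ contains a homogeneous simple subobject $Z'$ on which some $c\in\t$ acts by a nonzero scalar: take $Z'=Z$ if $[\t,Z]\ne0$, and take $Z'\subseteq[[\t,\s],Z]$ otherwise. Then $(c,[Z',\s])=([c,Z'],\s)\ne0$. Hence $[Z',\s]\subseteq M_2$ contains a copy of $\one$.

The subobjects $M_i$ are $T$-stable. So $M_{d-4}$ contains either a nonzero element of $\t$ or a nonzero root vector $e_\beta$, and therefore $M_{d-3}$ contains a nonzero element $c\in\t$. By Lemma \ref{toral}, $M_{d-1}=\s$.

Now $M_{d-1}$ is the sum of the iterated brackets of $Z$ with at most $d-1$ homogeneous simple subobjects. Each such bracket lies in a single weight space, and the $\alpha$-weight space of $\s_0$ is $\k e_\alpha$. So one of these brackets contains $e_\alpha$. Bracket it with $\k e_{-\alpha}$.
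\end{proof}

\section{\Large{\textbf{The weights of a component}}}

Suppose that $H$ has rank $n\ge11$. Its root system is classical and contains $A_{n-1}$, so there is a homomorphism $SL_n\to H$ taking the diagonal torus into $T$. Let $e_{ij}\in\s_0$ be the images of the matrix units; these are nonzero root vectors. Put $h_{ij}=[e_{ij},e_{ji}]$. The weights of $SL_n$ on $\s$ form a finite $S_n$-stable subset $\Pi$ of
$$\Lambda=\Z^n/\Z\cdot(1,\dots,1),$$
and $h_{ij}$ acts on the weight space $\s^\mu$ by the scalar $\mu_i-\mu_j$.

\begin{lemma}\label{star}
The set $\Pi$ has the following property.
\begin{enumerate}
\item[$(\ast_d)$] For each $\mu\in\Pi$ there are $\lambda_1,\dots,\lambda_d\in\Lambda$ such that, for every $\mu'\in\Pi$ with $\mu'_1\not\equiv\mu'_2 \pmod p$, some subsum $\nu=\sum_{i\in I}\lambda_i$ satisfies $\mu'+\nu\in\Pi$ and $\mu'+\nu+\mu\in\Pi$.
\end{enumerate}
Here $I$ may be empty.
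\end{lemma}

\begin{proof}
Choose a homogeneous simple subobject $Z\subseteq\s^\mu$, and apply Proposition \ref{words} to get $h_{12}\in W=[Y_1,\dots,[Y_j,Z]\dots]$. Let $\lambda_i$ be the weight of $Y_i$ for $i\le j$, and put $\lambda_i=0$ for $i>j$. If $\mu'_1\not\equiv\mu'_2$, then $[W,\s^{\mu'}]\ne0$.

For any subobjects $Y,U,V$ we have $[[Y,U],V]\subseteq[Y,[U,V]]+[U,[Y,V]]$. Apply this repeatedly. We find that $[Z,V]\neq0$ for some $V$ obtained from $\s^{\mu'}$ by bracketing with the members of a subset $\{Y_i\}_{i\in I}$ in some order. The weights of $V$ and $[Z,V]$ are $\mu'+\nu$ and $\mu'+\nu+\mu$.
\end{proof}

\subsection{A combinatorial estimate}

We measure $x\in\Lambda$ in two ways. Let $x^\circ\in\mathbb R^n$ be its representative with coordinate sum zero, and let $\|x\|$ be the Euclidean length of $x^\circ$. Let $s(x)$ be the least number of coordinates not divisible by $p$ in an integer representative of $x$. Then $s(-x)=s(x)$ and $s(x+y)\le s(x)+s(y)$. If $s(x)<n/2$, the set of these coordinates is uniquely determined, and we call it $\supp x$.

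Both measures are needed. Only $\|\cdot\|$ gives convexity, while only $s$ reflects the action of the Lie algebra, which does not see Frobenius twists.

\begin{proposition}\label{estimate}
There is an absolute constant $C_0\ge 11$ with the following property. Let $d\ge1$ and $n\ge C_0d^3$. If a finite $S_n$-stable subset $\Pi\subseteq\Lambda$ satisfies $(\ast_d)$, then $s(x)\le2$ for all $x\in\Pi$.
\end{proposition}

\begin{proof}
Suppose not. Among the elements of $\Pi$ with $s\ge3$, choose $\mu$ maximizing
$$F(x)=\|x\|^2s(x)^3 .$$
Put $s=s(\mu)$. Let $\lambda_1,\dots,\lambda_d$ be attached to $\mu$ by $(\ast_d)$, and let $\mathcal N$ be the set of their subsums. We will find a permutation $\mu'$ of $\mu$ with $\mu'_1\not\equiv\mu'_2$ and the following property: for every $\nu\in\mathcal N$, one of the vectors $x=\mu'+\nu$ and $x=\mu'+\nu+\mu$ has $s(x)\ge3$ and $F(x)>F(\mu)$. This contradicts $(\ast_d)$.

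Call $\mu$ \emph{sparse} if $s\le n/(4000d)$, and \emph{dense} otherwise. Throughout, $C_0$ is taken sufficiently large.

\emph{Step 1: the choice of $\mu'$.} Let $m_1,\dots,m_n$ be the coordinates of $\mu^\circ$. We choose indices $a,b$ with $\mu_a\not\equiv\mu_b$ as follows.

In the sparse case, choose $a\in\supp\mu$ and $b\notin\supp\mu$ with $|m_a|$ and $|m_b|$ minimal. Then
$$m_a^2+m_b^2\le\left(\tfrac13+\tfrac2n\right)\|\mu\|^2 .$$
In the dense case, choose $b$ with $|m_b|$ minimal. There are at least $s$ indices $a$ with $\mu_a\not\equiv\mu_b$, and we choose one with $|m_a|$ minimal. Then
$$m_a^2+m_b^2\le\tfrac2s\|\mu\|^2,\qquad s>C_0/4000 .$$
Let $\mu'$ have $\mu_a$ and $\mu_b$ in positions $1$ and $2$, and the other coordinates of $\mu$ in positions $3,\dots,n$ in a uniformly random order.

\emph{Step 2: lengths.} Let $P$ be the orthogonal projection onto the span of $\mu^\circ,\lambda_1^\circ,\dots,\lambda_d^\circ$. Write $\mu'^\circ=w+w'$, where $w$ is the expectation of $\mu'^\circ$. Then
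$$\|w\|^2\le\left(1+\tfrac{2}{n-2}\right)(m_a^2+m_b^2).$$
The vector $w'$ has length at most $\|\mu\|$. It lies in the standard irreducible representation of $S_{n-2}$, of dimension $n-3$, and its distribution is $S_{n-2}$-invariant. So its covariance on this subspace is scalar, and the expectation of $\|Pw'\|^2$ is at most $(d+1)\|\mu\|^2/(n-3)$. By Markov's inequality, with probability at least $3/4$ we have
\begin{equation}\label{eta}
\|P\mu'^\circ\|\le\eta\|\mu\|,\qquad \eta=\begin{cases}0.6&\text{in the sparse case,}\\0.1&\text{in the dense case.}\end{cases}
\end{equation}

Assume \eqref{eta} and let $\nu\in\mathcal N$. The vectors $\mu'+\nu$ and $\mu'+\nu+\mu$ have the same component orthogonal to the image of $P$, and its squared length is at least $(1-\eta^2)\|\mu\|^2$. Their components in the image of $P$ differ by $\mu^\circ$, so one of these has length at least $\|\mu\|/2$. Hence
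\begin{align}
\min\big(\|\mu'+\nu\|^2,\ \|\mu'+\nu+\mu\|^2\big)&\ge(1-\eta^2)\|\mu\|^2,\label{min}\\
\max\big(\|\mu'+\nu\|^2,\ \|\mu'+\nu+\mu\|^2\big)&\ge\left(\tfrac54-\eta^2\right)\|\mu\|^2.\label{max}
\end{align}

\emph{Step 3: the sparse case.} Modulo $p$ we have $\mu'\equiv\sigma+\rho$. Here $\sigma$ is a fixed multiple of the first basis vector, and $\supp\rho$ is a uniformly random subset of $\{3,\dots,n\}$ of size $s-1$.

Let $\mathcal K$ consist of those vectors $y$ of the form $\sigma+\nu$ or $\sigma+\nu+\mu$, $\nu\in\mathcal N$, for which $s(y)<3s$. Their classes in $\Lambda/p\Lambda$ span a space of dimension at most $d+2\le3d$. Choose a basis of this space from $\mathcal K$, and let $S$ be the union of the supports of its members. Then $|S|\le9sd<n/4$. Every $y\in\mathcal K$ is constant modulo $p$ outside $S$, so $\supp y\subseteq S$.

The expectation of $|S\cap\supp\rho|$ is at most $10s^2d/n\le s/400$. So with probability at least $3/4$ we have $|S\cap\supp\rho|\le s/100$. Fix $\mu'$ satisfying both this and \eqref{eta}.

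Let $\nu\in\mathcal N$. One of $y=\sigma+\nu$ and $y=\sigma+\nu+\mu$ has $s(y)\ge\lceil s/2\rceil$. Let $x\equiv\rho+y$ be the corresponding one of $\mu'+\nu$ and $\mu'+\nu+\mu$. If $s(y)\ge3s$, then $s(x)\ge2s$. Otherwise $y\in\mathcal K$ and, because $s\ge3$,
$$s(x)\ge s-1+\lceil s/2\rceil-\frac{s}{50}\ge\left(\frac54-\frac1{50}\right)s .$$
In both cases $s(x)\ge1.2\,s$. By \eqref{min}, $F(x)\ge0.64\cdot1.2^3\,F(\mu)>F(\mu)$.

\emph{Step 4: the dense case.} Fix integer representatives. Let $y$ be one of the at most $2^{d+1}$ vectors $\nu$ or $\nu+\mu$, $\nu\in\mathcal N$. For $c\in\F_p$, let $N_c$ be the number of positions $i\ge3$ with $\mu'_i+y_i\equiv c$. There are at most $n^2$ values of $c$ for which $N_c$ is not identically zero.

Each residue occurs at most $n-s$ times among the coordinates of $\mu$, so the expectation of $N_c$ is at most $n-s$. A transposition of two positions changes $N_c$ by at most $2$. Reveal the random permutation one position at a time. The resulting martingale has differences bounded by $2$, so Azuma's inequality gives
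$$\Pr\left(N_c\ge n-s+\frac{s}{25}\right)\le\exp\left(-\frac{s^2}{5000\,n}\right)\le\exp\left(-\frac{n}{8\cdot10^{10}\,d^2}\right).$$
For $n\ge C_0d^3$, the last quantity multiplied by $2^{d+1}n^2$ is less than $1/4$. So we can fix $\mu'$ satisfying \eqref{eta} such that, for every such $y$,
$$s(\mu'+y)\ge s-\frac{s}{25}-2\ge0.95\,s\ge3 .$$
By \eqref{max}, for each $\nu\in\mathcal N$ one of $x=\mu'+\nu$ and $x=\mu'+\nu+\mu$ has $F(x)\ge1.24\cdot0.95^3\,F(\mu)>F(\mu)$.
\end{proof}

\subsection{Gradings of type $BC$}

Let $\e_1,\dots,\e_n$ be the standard basis of $\F_p^n$. Put $\e_{-i}=-\e_i$ and $\e_0=0$, and let
$$\Omega=\{\e_a: |a|\le n\},\qquad \Delta=\Omega-\Omega=\{0,\ \pm\e_i,\ \pm2\e_i,\ \pm\e_i\pm\e_j\ (i\ne j)\}.$$
Since $p\ge5$, a vector is not in $\Delta$ if it has two nonzero coordinates and one of them is $\pm2$ or $\pm3$.

\begin{definition}
Let $n\ge11$. A Lie algebra $\s$ is \emph{$BC_n$-graded} if it is equipped with a homomorphism $\sl_n\to\s_0$, sending the matrix units to nonzero elements $e_{ij}$, such that $\s=\bigoplus_{\mu\in\Delta}\s^\mu$, where $h_{ij}=[e_{ij},e_{ji}]$ acts on $\s^\mu$ by $\mu_i-\mu_j$.
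\end{definition}

The eigenvalues of the $h_{ij}$ determine a vector of $\F_p^n$ up to adding a constant vector. Two vectors with fewer than $n$ nonzero coordinates in total cannot differ by a nonzero constant vector. So $[\s^\mu,\s^\nu]\subseteq\s^{\mu+\nu}$, where $\s^{\mu+\nu}=0$ if $\mu+\nu\notin\Delta$.

\begin{theorem}\label{graded}
If $H$ has rank $n\ge C_0d^3$, then $\s_H$ is $BC_n$-graded.
\end{theorem}

\begin{proof}
By Lemma \ref{star} and Proposition \ref{estimate}, every weight of $\s_H$ is represented modulo $p$ by a vector $\mu\in\F_p^n$ with at most two nonzero coordinates. Suppose that $\mu_i\ne0$ and $\mu_j=0$. Then $h_{ij}$ acts nontrivially on this weight space, and hence so does $e_{ij}$ or $e_{ji}$. So one of $\mu\pm(\e_i-\e_j)$ is also a weight modulo $p$.

If $\mu$ has two nonzero coordinates, the new weight can have at most two only if $\mu_i=\pm1$. If $\mu=m\e_i$ with $m\ne\pm1$, the new weight has two nonzero coordinates, so its $i$th coordinate is $\pm1$ and $m=\pm2$. Thus $\mu\in\Delta$.
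\end{proof}

\section{\Large{\textbf{Recognition of the classical Lie algebras}}}

\subsection{Algebras with a frame}

Let $B$ be an algebra with an involution $\tau$, and let $n\ge5$. The indices $a,b,c,\dots$ range over $\{0,\pm1,\dots,\pm n\}$, and $i,j$ are positive. We say that $a$ and $b$ are \emph{apart} if $|a|\ne|b|$.

\begin{definition}
A \emph{frame} of size $n$ in $B$ consists of orthogonal idempotents $f_a\in B_0$ with sum $1$, and elements $u_{ij}\in f_iB_0f_j$ for $i\ne j$, such that $f_1\ne0$, $\tau(f_a)=f_{-a}$ and $u_{ij}u_{ji}=f_i$.
\end{definition}

Fix a frame, and put $B_{ab}=f_aBf_b$ and $\u=\u(B,\tau)$. Giving $B_{ab}$ the weight $\e_a-\e_b$ grades both $B$ and $\u$ by $\Delta$. The elements $e_{ij}=u_{ij}-\tau(u_{ij})$ lie in $\u$, and
$$h_{ij}=[e_{ij},e_{ji}]=f_i-f_j-f_{-i}+f_{-j}$$
acts on $\u^\mu$ by $\mu_i-\mu_j$. For $x\in\u^{2\e_i}$ we have $[e_{ij},x]=0$, and so
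\begin{equation}\label{long}
2x=[e_{ij},[e_{ji},x]],\qquad [e_{ji},x]\in\u^{\e_i+\e_j}.
\end{equation}
A similar formula holds for $\u^{-2\e_i}$.

Every other nonzero weight has the form $\e_a-\e_b$ with $a,b$ apart. For such a pair, $x\mapsto f_axf_b$ is an isomorphism $\u^{\e_a-\e_b}\to B_{ab}$, with inverse $y\mapsto y-\tau(y)$. For a graded subobject $J\subseteq\u$, let $J_{ab}\subseteq B_{ab}$ be the image of $J^{\e_a-\e_b}$. If $a,b,c$ are pairwise apart, $x\in\u^{\e_a-\e_b}$ and $y\in\u^{\e_b-\e_c}$, then
\begin{equation}\label{product}
f_a[x,y]f_c=(f_axf_b)(f_byf_c).
\end{equation}

\begin{lemma}\label{paths}
Let $\l\subseteq\u$ be a graded subalgebra containing the $e_{ij}$, and let $J$ be a graded ideal of $\l$. Let $a_0,\dots,a_m$ be indices such that consecutive ones are apart, and $a_0,a_m$ are apart. Suppose that each $Q_r$ is $\l_{a_{r-1}a_r}$ or $J_{a_{r-1}a_r}$, and that at least one $Q_r$ is of the second kind. Then $Q_1\cdots Q_m\subseteq J_{a_0a_m}$.
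\end{lemma}

\begin{proof}
For $m\le2$ this follows from \eqref{product}. Let $m\ge3$. If $a_0,a_2$ are apart, use \eqref{product} to merge $Q_1$ and $Q_2$, and conclude by induction. If $a_1,a_3$ are apart, merge $Q_2$ and $Q_3$ instead.

In the remaining case, choose $r\in\{1,2\}$ with $b=a_r\neq0$. Choose $b'$ of the same sign as $b$ and apart from $a_0,\dots,a_3$. The frame provides $u\in\l_{bb'}$ and $u'\in\l_{b'b}$ with $uu'=f_b$. So $Q_rQ_{r+1}=(Q_ru)(u'Q_{r+1})$. By \eqref{product}, we may therefore replace $a_r$ by $b'$, which puts us in one of the first two cases.
\end{proof}

\begin{proposition}\label{frames}
Let $B$ be $\tau$-simple with a frame of size $n\ge 5$, and let $\u=\u(B,\tau)$.
\begin{enumerate}
\item[1.] The subalgebra generated by the $\u^\mu$, $\mu\ne0$, is $[\u,\u]$.
\item[2.] Let $\l\subseteq\u$ be a graded subalgebra that contains the $e_{ij}$, is generated by its nonzero weight spaces, and generates $B$ as a unital algebra. Then $\l=[\u,\u]$.
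\item[3.] The Lie algebra $\overline{\u}$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $j>0$, the $\tau$-stable ideal generated by $f_j+f_{-j}$ is $B$. So for all $a,b$,
\begin{equation}\label{through}
B_{ab}=B_{aj}B_{jb}+B_{a,-j}B_{-j,b}.
\end{equation}

1. Let $\l'$ be the subalgebra in question. It is an ideal of $\u$, and it lies in $[\u,\u]$ because the $h_{ij}$ lie in $\u$. It remains to show that $[\u^0,\u^0]\subseteq\l'$. Define
$$\psi:B^0=\bigoplus_aB_{aa}\to\u/\l',\qquad \psi(z)=z-\tau(z).$$
If $a,b$ are apart, $x\in B_{ab}$ and $y\in B_{ba}$, then
$$[x-\tau(x),\,y-\tau(y)]=(xy-\tau(xy))-(yx-\tau(yx)),$$
so $\psi(xy)=\psi(yx)$. For $z\in B_{aa}$, this gives
$$\psi(xy\cdot z)=\psi(yz\cdot x)=\psi(y\cdot zx)=\psi(z\cdot xy).$$
By \eqref{through}, the products $xy$ span $B_{aa}$. So $\psi$ kills all commutators in $B^0$. On $\u^0$ the map $\psi$ is twice the projection to $\u/\l'$, which proves the claim.

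2. By \eqref{long}, $\l$ is generated by the $\l^{\e_a-\e_b}$ with $a,b$ apart. Each of these lies in $\l_{ab}+\l_{-b,-a}$. Hence $B$ is generated by the $\l_{ab}$. So if $a,b$ are apart, $B_{ab}$ is a sum of products as in Lemma \ref{paths} with $J=\l$, and therefore $B_{ab}=\l_{ab}$. With \eqref{long}, this shows that $\l^\mu=\u^\mu$ for all $\mu\ne0$. Now apply part 1.

3. Put $\l=[\u,\u]$ and let $J$ be an ideal of $\l$. It is graded, because the $h_{ij}$ separate the elements of $\Delta$. If $J\subseteq\l^0$, then $J$ commutes with the nonzero weight spaces, so it is central by part 1.

Otherwise, by \eqref{long}, $J_{ab}\ne0$ for some $a,b$ that are apart. Since $\tau(J_{ab})=J_{-b,-a}$, the ideal of $B$ generated by all the $J_{ab}$ is $\tau$-stable, and hence equals $B$. By \eqref{through}, $B$ is generated as a nonunital algebra by the $B_{ab}=\l_{ab}$ with $a,b$ apart. So each such $B_{ab}$ is a sum of products as in Lemma \ref{paths}, and $J_{ab}=B_{ab}$. By \eqref{long} and part 1, $J=\l$.

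Thus every proper ideal of $\l$ is central. The image of $e_{12}$ in $\overline{\u}$ is nonzero and equals $\frac12[h_{12},e_{12}]$, so $\overline{\u}$ is simple.
\end{proof}

\subsection{Construction of the defining representation}

\begin{theorem}\label{recognition}
A simple $BC_n$-graded Lie algebra $\s$ in $\Ver_p$, with $n\ge11$, is isomorphic to $\overline{\u}$ for a classical Lie algebra $\u$.
\end{theorem}

\begin{proof}
In this proof, $\supp$ denotes the set of nonzero coordinates of a vector in $\F_p^n$.

\emph{Step 1: the object $V$.} For $\lambda\in\Omega$ and a positive index $t\notin\supp\lambda$, put $V^\lambda_t=\s^{\lambda+\e_t}$. For distinct $t,t'\notin\supp\lambda$, consider
$$\theta_{t't}=\ad e_{t't}:V^\lambda_t\to V^\lambda_{t'}.$$
The weight $\lambda+2\e_t-\e_{t'}$ is not in $\Delta$, so $e_{tt'}$ kills $V_t^\lambda$. Hence $\theta_{tt'}\theta_{t't}=\ad h_{tt'}=1$ on $V_t^\lambda$. For a third index $t''\notin\supp\lambda$, the weight $\lambda+\e_t+\e_{t''}-\e_{t'}$ is not in $\Delta$, so $e_{t''t'}$ kills $V^\lambda_t$. Hence $\theta_{t''t'}\theta_{t't}=\theta_{t''t}$. These maps therefore identify all the $V^\lambda_t$ with a single object $V^\lambda$. Put $V=\bigoplus_{\lambda\in\Omega}V^\lambda$. It has $V^{-\e_1}\ne0$, since $e_{21}\in\s^{\e_2-\e_1}$.

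\emph{Step 2: the action.} Let $0\neq\mu\in\Delta$ and $\lambda\in\Omega$, and choose $t\notin\supp\lambda\cup\supp\mu$. The bracket maps $\s^\mu\otimes V^\lambda_t$ to $\s^{\lambda+\mu+\e_t}$. This is $V_t^{\lambda+\mu}$ if $\lambda+\mu\in\Omega$, and is zero otherwise. If $t'$ is another such index, then $[e_{t't},\s^\mu]=0$, because $\mu+\e_{t'}-\e_t$ has at least three nonzero coordinates. So the resulting map does not depend on $t$, and we obtain morphisms $\rho:\s^\mu\to\gl(V)$ for all $\mu\ne0$.

Let $\mu,\nu$ be nonzero weights. We claim that
\begin{align*}
[\rho(x),\rho(y)]&=\rho([x,y]) &&\text{for } x\in\s^\mu,\ y\in\s^\nu,\ \mu+\nu\ne0,\\
[[\rho(x),\rho(y)],\rho(z)]&=\rho([[x,y],z]) &&\text{for } x\in\s^\mu,\ y\in\s^{-\mu},\ z\in\s^\nu .
\end{align*}
To check either formula on $V^\lambda$, choose $t$ outside the supports of $\lambda$, $\mu$ and $\nu$. All the operators involved are then given by the adjoint action on the sum of the $V_t^{\lambda'}$ with $t\notin\supp\lambda'$. So both formulas follow from the Jacobi identity in $\s$.

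Let $\Gamma^\mu\subseteq\s\times\gl(V)$ be the graph of $\rho$ on $\s^\mu$. By the two formulas, the subalgebra generated by these graphs is
$$\d=\d^0\oplus\bigoplus_{\mu\ne0}\Gamma^\mu,\qquad \d^0=\sum_{\mu\neq 0}[\Gamma^\mu,\Gamma^{-\mu}].$$
The projection $\pi:\d\to\s$ is surjective, because $\s$ is generated by its nonzero weight spaces (Lemma \ref{toral}). Its kernel is an ideal contained in $\d^0$, so it commutes with all the $\Gamma^\mu$ and is central. Write $\rho$ also for the second projection, which is a representation of $\d$ on $V$.

Let $\hat e_{ij}\in\Gamma^{\e_i-\e_j}$ be the lift of $e_{ij}$, and put $\hat h_{ij}=[\hat e_{ij},\hat e_{ji}]$. Computing with $t\notin\{i,j\}\cup\supp\lambda$, we see that $\hat h_{ij}$ acts on $V^\lambda$ by $\lambda_i-\lambda_j$.

\emph{Step 3: the algebra $B$.} The algebra $\iEnd(V)\times\iEnd(V)^{\op}$ has the involution $\tau$ that exchanges the two factors. The map $\phi(x)=(\rho(x),-\rho(x))$ is a Lie homomorphism from $\d$ to this algebra, with image in the kernel of $1+\tau$. Let $\widetilde B$ be the unital subalgebra generated by $\phi(\d)$. It is $\tau$-stable.

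Let $f_a$ be the pair consisting of the projections onto $V^{\e_a}$ and onto $V^{-\e_a}$. Then $\phi(\hat h_{ij})=f_i-f_j-f_{-i}+f_{-j}$. So the $f_a$ are polynomials in the $\phi(\hat h_{ij})$, and they lie in $\widetilde B$. We have $\tau(f_a)=f_{-a}$ and $f_1\ne0$. The map $\phi$ sends $\d^\mu$ into the sum of the $f_a\widetilde Bf_b$ with $\e_a-\e_b=\mu$. Put $u_{ij}=f_i\phi(\hat e_{ij})f_j$. Then
$$u_{ij}u_{ji}=f_i\phi(\hat h_{ij})f_i=f_i,\qquad \phi(\hat e_{ij})=u_{ij}-\tau(u_{ij}).$$
So these elements form a frame in $\widetilde B$.

The largest nilpotent ideal of $\widetilde B$ is $\tau$-stable and does not contain the idempotent $f_1$. By \cite{CST}, the quotient by this ideal is a product of simple algebras. Hence $\widetilde B$ has a $\tau$-simple quotient $B$ in which $f_1\ne0$, and $B$ inherits the frame. The Lie algebra $\u=\u(B,\tau)$ is classical by Proposition \ref{involutions}. By part 2 of Proposition \ref{frames}, the image of $\d$ in $B$ is $[\u,\u]$.

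\emph{Step 4: conclusion.} Let $I$ be the kernel of $\d\to[\u,\u]$. It does not contain $\hat h_{12}$. If $\pi(I)=\s$, then $\d=I+\ker\pi$. Since $\ker\pi$ is central, $I$ would then contain $[\d,\d]\ni\hat h_{12}$. So $\pi(I)=0$, as $\s$ is simple. Hence $\pi$ induces a surjection $[\u,\u]\to\s$ with central kernel. Since $\s$ has no center, $\s\cong\overline{\u}$.
\end{proof}

\section{\Large{\textbf{Proofs of the main theorems}}}

Put $C=216\,C_0$, where $C_0$ is the constant of Proposition \ref{estimate}.

\begin{proof}[Proof of Theorem \ref{components}]
In case (a) we have $d\le p^3$, and in case (b) we have $d=6$. In both cases the rank $n$ of $H$ is at least $C_0d^3$. By Theorem \ref{graded}, the simple Lie algebra $\s_H$ is $BC_n$-graded. Theorem \ref{recognition} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1 follows from Theorem \ref{components} and the last statement of Proposition \ref{component}.

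For part 2, write the classical Lie algebra as $\u=\u(B,\tau)$ with $B$ $\tau$-simple. By Proposition \ref{simplealg}, $B_0$ is a product of matrix algebras over $\k$. So
$$G_0=\{g\in B_0^\times:\tau(g)g=1\}$$
is a product of general linear, orthogonal and symplectic groups, with Lie algebra $\u_0$. It acts on $\u$ by conjugation, and $(G_0,\u)$ is a Harish-Chandra pair. Theorem \ref{HC} gives a quasi-reductive group $G$ with this pair.

Suppose that $G_0$ has a simple factor of rank $n\ge5$. There are two possibilities. Either $\tau$ exchanges two matrix factors of $B_0$ of size $n+1$, or it preserves a matrix factor, where it is the adjoint for a form with an $n$-dimensional isotropic subspace. In both cases $B_0$ contains $n\times n$ matrix units $u_{ij}$ such that the idempotent $\sum_iu_{ii}$ is orthogonal to its image under $\tau$. Put $f_i=u_{ii}$, $f_{-i}=\tau(u_{ii})$ and $f_0=1-\sum_i(f_i+f_{-i})$. This is a frame, so $\overline{\u}$ is simple by part 3 of Proposition \ref{frames}.
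\end{proof}

\begin{remark}
The dependence on $p$ in Theorem \ref{main} comes only from the zero-sum theorem, through Proposition \ref{words}. We do not know whether the bound $Cp^9$ can be replaced by an absolute constant without assuming an invariant form. We also do not know whether it is enough to assume that $G_0$ has large rank, without requiring a single large simple factor.
\end{remark}

\begin{thebibliography}{ACEOPS}

\bibitem[ABG]{ABG} B.~Allison, G.~Benkart, Y.~Gao, \emph{Lie algebras graded by the root systems $BC_r$, $r\ge2$}, Mem. Amer. Math. Soc. 158 (2002).

\bibitem[ACEOPS]{ACEOPS} I.~Angiono, A.~Czenky, P.~Etingof, V.~Ostrik, J.~Plavnik, G.~Sanmarco, \emph{Lie algebras in symmetric tensor categories}, arXiv:2610.27492.

\bibitem[BM]{BM} S.~Berman, R.~V.~Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. 108 (1992).

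\bibitem[BZ]{BZ} G.~Benkart, E.~Zelmanov, \emph{Lie algebras graded by finite root systems and intersection matrix algebras}, Invent. Math. 126 (1996).

\bibitem[CEO1]{CEO1} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. 197 (2023).

\bibitem[CEO2]{CEO2} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

\bibitem[CST]{CST} K.~Coulembier, M.~Stroi\'nski, D.~Tubbenhauer, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[EH]{EH} P.~Etingof, S.~Hu, \emph{Chevalley--Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category}, arXiv:2608.01576.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Module categories over representations of $SL_q(2)$ and graphs}, Math. Res. Lett. 11 (2004).

\bibitem[He]{He} I.~N.~Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

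\bibitem[JK]{JK} G.~James, A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[K]{K} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977).

\bibitem[Kl]{Kl} A.~Kleshchev, \emph{Completely splittable representations of symmetric groups}, J. Algebra 181 (1996).

\bibitem[KK]{KK} V.~A.~Kreknin, A.~I.~Kostrikin, \emph{Lie algebras with regular automorphisms}, Dokl. Akad. Nauk SSSR 149 (1963).

\bibitem[Ma]{Ma} A.~Masuoka, \emph{Harish-Chandra pairs and affine algebraic group schemes in the Verlinde category, revisited}, arXiv:2503.20317.

\bibitem[Ne]{Ne} J.~Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.

\bibitem[O]{O} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020).

\bibitem[Se]{Se} V.~Serganova, \emph{Quasireductive supergroups}, Contemp. Math. 544 (2011).

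\bibitem[V1]{V1} S.~Venkatesh, \emph{Harish-Chandra pairs in the Verlinde category in positive characteristic}, arXiv:1909.11240.

\bibitem[V2]{V2} S.~Venkatesh, \emph{Representations of general linear groups in the Verlinde category}, arXiv:2203.03158.

\end{thebibliography}

\end{document}
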